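\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Bog}{Bog}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cV}{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Universal Jacobians over Hurwitz spaces}
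\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Kodaira dimension of the universal Jacobian over the Hurwitz space $H_{5,g}$ for $g \geq 11$. Although $H_{5,g}$ is unirational, the answer is $0$ for $g=16,17$ and $2g+5$ for $g \geq 18$. We also show that the Kodaira dimension is maximal for every degree $d \geq 5$ in large genus. It follows that Severi varieties of curves of bidegree $(5,m)$ on a quadric need not be unirational.
\end{abstract}

\maketitle

\section{Introduction}

The universal Jacobian $J^n_{d,g}$ parametrizes pairs $(\alpha,L)$, where $\alpha \colon C \to \P^1$ is a simply branched cover of degree $d$ and genus $g$, and $L$ is a line bundle of degree $n$ on $C$. It is fibered over the Hurwitz space $H_{d,g}$, which has dimension $2g+2d-5$. To ask whether it is unirational is to ask whether a general cover, together with a general line bundle, can be written down using free parameters.

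For the cover alone, this is possible when $d \leq 5$ \cite{AC}. The structure theorems of Casnati and Ekedahl \cite{CE,Cas} describe such covers by tensors subject to no equations. In degrees $2$ and $3$, the composition laws of Gauss and Bhargava \cite{Bha2} describe ideal classes in a similar way. In degree $4$, an interpolation argument still produces a general line bundle. Degree $5$ is the first case in which we can parametrize the covers but have had no way to parametrize the line bundles.

The corresponding question over $M_g$ is settled. By work of Bini, Fontanari, and Viviani \cite{BFV}, Farkas and Verra \cite{FV}, and Casalaina-Martin, Kass, and Viviani \cite{CKV}, the universal Jacobian over $M_g$ has Kodaira dimension $-\infty$ for $g \leq 9$, $0$ for $g=10$, $19$ for $g=11$, and $3g-3$ for $g \geq 12$. This gives information about $J^n_{d,g}$ when $H_{d,g}$ dominates $M_g$, that is, when $g \leq 2d-2$. It says nothing about a fixed degree and a large genus. In that range, we know of no computation of the Kodaira dimension in the literature.

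Our aim is to carry out this computation. In degree $5$, we find the exact genus at which the behavior changes.

\begin{theorem}[Main]\label{thm:main}
For every $n$, we have
\[
\kappa(J^n_{5,g}) =
\begin{cases}
-\infty & \text{if } 11 \leq g \leq 15,\\
0 & \text{if } g = 16, 17,\\
2g+5 & \text{if } g \geq 18.
\end{cases}
\]
In particular, $J^n_{5,g}$ is not uniruled for $g \geq 16$.
\end{theorem}

In large genus, we get an answer in every degree.

\begin{theorem}\label{thm:all}
If $d \in \{3,4\}$ and $g \geq 3$, then $J^n_{d,g}$ is unirational. If $d \geq 5$, then there is a $g_0(d)$ such that $\kappa(J^n_{d,g}) = \dim H_{d,g}$ for all $g \geq g_0(d)$ and all $n$.
\end{theorem}

The first assertion is elementary, and is included to show that the second is sharp. We do not make $g_0(d)$ explicit for $d \geq 6$, and we do not treat $d=5$ with $g \leq 10$.

Let $S_{d,m,g}$ be the Severi variety of irreducible nodal curves of bidegree $(d,m)$ and geometric genus $g$ on $\P^1 \times \P^1$.

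\begin{corollary}\label{cor:severi}
Let $m > g \geq 3$. Then $S_{d,m,g}$ is unirational for $d = 3,4$. It is not rationally connected if $d=5$ and $g \geq 16$, or if $d \geq 6$ and $g \geq g_0(d)$.
\end{corollary}

The number $16$ arises as follows. Pluricanonical forms on $J^n_{d,g}$ come from sections of multiples of $K+\lambda$ on the base, where $\lambda$ is the Hodge class. A quintic cover has a Tschirnhausen bundle $E$ and a bundle of quadrics $F$. As in the work of Deopurkar and Patel \cite{DP}, their Bogomolov expressions measure the loci where their splitting types jump. On the space of covers with irreducible nodal source, our computation amounts to the identity
\[
K + \lambda = \tfrac18 \Bog(E) + \tfrac15 \Bog(F) + 3(g-16)\,h,
\]
where $h$ is a big class that depends only on the branch points.

Three things are needed to turn this identity into a proof. First, we must extend it over the whole boundary. Here we are guided by the boundary corrections of Moriwaki \cite{Mor} and of van der Geer and Kouvidakis \cite{GK2}. Second, $\Bog(E)$ and $\Bog(F)$ need not be effective when the ranks do not divide the degrees, and we must bound the defect. Third, the forms must extend to a smooth model. For this we use an age estimate of Reid--Tai type, as in \cite{HM}.

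Section~\ref{sec:forms} reduces the existence of forms to the positivity of an explicit boundary class, using a local inequality that is proved in Section~\ref{sec:local}. Section~\ref{sec:jump} studies the jumping divisors. Section~\ref{sec:five} treats degree $5$, and Section~\ref{sec:other} the remaining degrees.

The ground field is $\CC$. We set $b = 2g+2d-2$ and $G = S_d$. Covers are taken up to automorphisms of the target, and their branch points are unordered. For $\Q$-divisor classes, $D \geq D'$ means that $D-D'$ is $\Q$-linearly equivalent to an effective $\Q$-divisor. A bundle on $\P^1$ is \emph{balanced} if the degrees of its summands differ by at most one, and \emph{uniform} if they are all equal.

\section{Pluricanonical forms}\label{sec:forms}

In this section, we introduce the boundary classes and use them to state a criterion for the existence of pluricanonical forms on $J^n_{d,g}$.

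\subsection{Boundary classes}
The Galois closures of simply branched covers with ordered branch points are compactified by the stack of admissible $G$-covers. This stack is smooth and proper, with normal crossings boundary \cite{ACV}. Fix a normal projective variety $Y$ with a finite surjective map to it. Over $Y$, we have a family $P$ of stable genus $0$ curves with sections $p_1, \dots, p_b$ and an admissible $G$-cover $\widetilde C \to P$.

A node $\nu$ of a fiber of $P$ cuts the fiber in two. We call the side with fewer marked points the \emph{tail}, breaking ties arbitrarily. Let $j = j(\nu) \leq b/2$ be the number of marked points on the tail. Let $\sigma \in G$ be the monodromy around $\nu$, and let $H \subset G$ be the group generated by the $j$ transpositions on the tail. Both are defined up to conjugation. The \emph{type} of $\nu$ consists of $j$, of $\sigma$, and, if $j \leq 3$, of $H$.

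Let $X$ be $Y$ or a smooth projective model of $H_{d,g}$, and let $Z \subset X$ be a prime divisor. Each node $\nu$ of the stable reduction along $Z$ has a \emph{length} $\ell(\nu) \in \Q_{>0}$, namely the order along $Z$ of its smoothing parameter on $\overline M_{0,b}$. For a function $c$ of the type, set
\[
\partial[c] = \sum_Z \Big( \sum_\nu c(\nu) \ell(\nu) \Big) Z.
\]
On $Y$, this divisor is pulled back from the stack, so it is $\Q$-Cartier. If its class is effective or big on $Y$, then the same holds on every smooth projective model of $H_{d,g}$, by pulling back to a common cover and pushing forward. If $c$ is a positive function of $j$, then $\partial[c]$ is big, because the boundary of $\overline M_{0,b}$ supports an ample divisor.

The sum of the cotangent classes at the $p_i$ is
\[
\psi = \partial\Big[\frac{j(b-j)}{b-1}\Big],
\]
and the log canonical class of $\overline M_{0,b}$ pulls back to $\psi - \partial[1]$. Let $\lambda$ be the Hodge class of the stable reduction of $C$. By \cite{KKZ,GK1}, we have
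\begin{equation}\label{eqn:hodge}
\lambda = \tfrac18 \psi - \partial[w], \qquad w = \frac1{12}\Big(d - \sum_i \frac1{m_i}\Big),
\end{equation}
where the $m_i$ are the lengths of the cycles of $\sigma$.

\subsection{The criterion}
Define
\[
c_0 =
\begin{cases}
2 & \text{if $j=2$ and $\sigma = 1$, or if $j=3$ and $\sigma$ is a transposition},\\
2/3 & \text{if $j=2$ and $\sigma$ is a $3$-cycle},\\
1 & \text{otherwise},
\end{cases}
\]
and set
\[
\Lambda = \tfrac98 \psi - \partial[1 + w + c_0].
\]

\begin{proposition}\label{prop:criterion}
Let $d \geq 5$ and $b \geq 20$. If $\Lambda \geq 0$ on $Y$, then $\kappa(J^n_{d,g}) \geq 0$. If $\Lambda$ is big on $Y$, then $\kappa(J^n_{d,g}) = b-3$.
\end{proposition}

The proof rests on a local inequality. Let $Z$ be a prime divisor on a smooth projective model $X$ of $H_{d,g}$. Let $X' \to X$ be the normal $S_b$-cover that orders the branch points, and let $Z' \subset X'$ lie over $Z$. The inertia group of $Z'$ is cyclic, say of order $N$. Let $\phi \in S_b$ be the generator that multiplies a uniformizer by $e^{2\pi i/N}$. It fixes the image in $\overline M_{0,b}$ of a general point of $Z'$, and hence acts on the corresponding stable curve $P_Z$. Write its eigenvalues on the logarithmic cotangent space of $\overline M_{0,b}$ at this point as $e^{2\pi i a_k}$ with $0 \leq a_k < 1$, and set $\age(\phi) = \sum a_k$.

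\begin{proposition}\label{prop:local}
Let $d \geq 5$ and $b \geq 20$. If $P_Z$ is singular or $\phi \neq 1$, then
\[
\age(\phi) + \sum_\nu c_0(\nu)\ell(\nu) \geq 1.
\]
\end{proposition}

We prove this in Section~\ref{sec:local}.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\cJ$ be a smooth projective model of $J^n_{d,g}$. A prime divisor of $\cJ$ induces a trivial or divisorial valuation on the function field of $H_{d,g}$. We may therefore choose $X$ so that every prime divisor of $\cJ$ dominates either $X$ or a prime divisor of $X$.

We first show that $K_X + \lambda \geq \Lambda$. For suitable $m$, there is an $S_b$-invariant rational $m$-canonical form on $\overline M_{0,b}$ whose divisor, as a logarithmic form, is $m(\psi - \partial[1])$. It descends to a rational form $\Omega$ on $X$. If $P_Z$ is smooth and $\phi = 1$, then $\Omega$ is regular along $Z$. Otherwise, take a local basis of logarithmic $1$-forms on $\overline M_{0,b}$ consisting of eigenvectors of $\phi$. Since $\phi$ acts trivially on $\Omega^1_{X'}(\log Z')|_{Z'}$, the $k$th form vanishes along $Z'$ to order at least $Na_k$. Logarithmic orders along $Z'$ are $N$ times those along $Z$. So the order of $\Omega$ along $Z$, divided by $m$, is at least
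\[
\sum_\nu \Big(\frac{j(b-j)}{b-1} - 1\Big)\ell(\nu) + \age(\phi) - 1.
\]
Proposition~\ref{prop:local} gives $K_X \geq \psi - \partial[1+c_0]$. Adding \eqref{eqn:hodge} gives $K_X + \lambda \geq \Lambda$.

A section of $m(K_X+\lambda)$ defines a rational $m$-canonical form on $\cJ$ that is regular on the generic fiber. Choose coordinates $s, x_2, \dots, x_{b-3}$ at a general point of a divisor $Z = \{s = 0\}$. There the form is a bounded multiple of $(\omega \wedge ds \wedge dx)^m$, where $\omega$ is a multivalued generator of the Hodge line bundle of the stable reduction. The integral of $|\omega|^2$ over a fiber is $O(|\log |s||^g)$. Hence $|s|^{2\epsilon}|\omega \wedge \frac{ds}{s} \wedge dx|^2$ is integrable for every $\epsilon > 0$. It follows that $\omega \wedge \frac{ds}s \wedge dx$ has order at least $-1$ along every divisor of $\cJ$ over $Z$. Since $s$ vanishes on such a divisor, our form is regular along it.

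Thus $\kappa(\cJ)$ is at least the Iitaka dimension of $K_X+\lambda$. Finally, $\kappa(\cJ) \leq \dim X = b-3$ by the easy addition formula.
\end{proof}

\section{The local inequality}\label{sec:local}

We now prove Proposition~\ref{prop:local}. Suppose, to the contrary, that
\begin{equation}\label{eqn:contrary}
\age(\phi) + \sum_\nu c_0(\nu) \ell(\nu) < 1.
\end{equation}
We first show that this leaves very few possibilities for $(P_Z, \phi)$. We then exclude them using the monodromy of the cover.

\subsection{Automorphisms of small age}
The logarithmic cotangent space has a natural filtration. Its pieces are a line for each node of $P_Z$ and, for each component, the space of quadratic differentials with at most simple poles at the special points. If $\phi$ permutes $k$ subspaces of dimension $r$ cyclically, then they contribute at least $r(k-1)/2$ to the age.

Call a component \emph{small} if its special points are one node and two marked points, and \emph{large} otherwise. Then $\phi$ preserves every large component. Indeed, if $\phi$ exchanges the two branches of a node, then it exchanges the two halves of $P_Z$, and each accounts for $b/2-2 \geq 2$ dimensions. If it does not, then the preserved components form a nonempty subtree. A large component outside this subtree lies on a branch that is moved off itself and has at least three marked points. Together with its attaching node, this branch accounts for at least two dimensions. In both cases we would have $\age(\phi) \geq 1$.

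For a large component $R$, let $n_R$ be the order of $\phi|_R$. Let $a_R$ be the contribution to the age of the quadratic differentials on $R$ and of the nodes on $R$ that are moved. These nodes lead to small components, so $\age(\phi) \geq \sum a_R$. Call $R$ \emph{exceptional} if its special points are one node and three marked points that are permuted cyclically.

\begin{lemma}\label{lem:age}
We have $a_R \geq 1/3$ if $R$ is exceptional, and $a_R \geq 1 - 1/n_R$ otherwise. If at least seven special points of $R$ are moved, then $a_R \geq 1$.
\end{lemma}

\begin{proof}
We may assume $n_R \geq 2$. Choose a coordinate $z$ in which $\phi$ is multiplication by a primitive $n_R$th root of unity $\zeta$. Let the special points in $\CC^*$ be the $k$ roots of $f(z^{n_R})$. Let $\epsilon_0, \epsilon_\infty \in \{0,1\}$ record whether $0$ and $\infty$ are special. The differentials
\[
\frac{z^{i-2}\,dz^2}{f(z^{n_R})}, \qquad 2 - \epsilon_0 \leq i \leq k-2+\epsilon_\infty,
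\]
form a basis, with eigenvalues $\zeta^i$. Two distinct indices $i$ and $k-i$ not divisible by $n_R$ contribute $1$. Such a pair exists unless $(n_R,k)$ is $(2,2)$, $(2,4)$, $(2,6)$, $(3,3)$, or $(4,4)$. This proves the last assertion.

If a node is moved, then $a_R \geq (n_R-1)/2 \geq 1-1/n_R$. Suppose none is, and that we are in one of the five listed cases. Since $b \geq 20$, one of $0$ and $\infty$ is a node. In the case $(2,2)$ both are special, because $R$ is large. Reading off the eigenvalues, we get $a_R \geq 1/2$ for $n_R = 2$ and $a_R \geq 3/4$ for $n_R = 4$. For $n_R = 3$, we get $a_R = 1$ if both $0$ and $\infty$ are special, and $a_R \geq 1/3$ if $R$ is exceptional.
\end{proof}

A node $\nu$ with $j \geq 3$ joins two large components $R$ and $R'$, and has $c_0 \geq 1$. We may take its smoothing parameter to be an eigenfunction of $\phi$. The eigenvalue is $e^{2\pi i\ell(\nu)}$, so $\ell(\nu)$ is a multiple of $1/(n_Rn_{R'})$. If neither component is exceptional, then
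\[
a_R + a_{R'} + \ell(\nu) \geq \Big(1 - \frac1{n_R}\Big) + \Big(1 - \frac1{n_{R'}}\Big) + \frac{1}{n_Rn_{R'}} \geq 1.
\]
So one of them, say $R$, is exceptional, and then $R'$ is not. If $n_{R'} \geq 2$, the same sum is at least $\frac43 - \frac{2}{3n_{R'}} \geq 1$. Hence $n_{R'} = 1$, and \eqref{eqn:contrary} forces $\ell(\nu) = 1/3$ and $c_0(\nu) = 1$. Together, $\nu$ and $R$ contribute at least $2/3$, so there is at most one such node. If there is none, then there is only one large component. It has at least $10$ special points, so $\phi$ acts trivially on it by Lemma~\ref{lem:age}.

In either case, $\phi$ is trivial on a component $R_0$ that meets all the others. A node with $j=2$ then has $\ell(\nu) \geq 1/2$. It contributes at least $1$, $1/2$, or $1/3$ to \eqref{eqn:contrary}, according as $\sigma$ has order $1$, $2$, or $3$. Two possibilities remain.
\begin{enumerate}
\item There is a single node. It has $j=3$ and $\ell = 1/3$, and $\sigma$ is not a transposition.
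\item There are one or two nodes, each with $j=2$ and $\sigma \neq 1$. If there are two, then one of the $\sigma$ is a $3$-cycle.
\end{enumerate}

\subsection{Monodromy}
Take a small disc transverse to $Z$ at a general point. Three marked points of $R_0$ give a coordinate on the target of the family of covers over the punctured disc. Going around the puncture gives a braid that fixes the tuple of transpositions of the cover up to conjugation by some $\gamma \in G$. The braid is supported near the nodes. So $\gamma$ commutes with the group $G_0$ generated by the monodromies around the special points of $R_0$.

We claim that $\gamma = 1$. In both cases, the cycles of each $\sigma$ are the orbits of the corresponding $H$, so $G_0$ is transitive. It also contains a transposition. If $\gamma \neq 1$, then $\gamma$ must be a fixed point free involution, and every transposition in $G_0$ must be one of its cycles. Such a $\gamma$ commutes with no $3$-cycle, so there is only one node. But then $G_0$ is generated by transpositions, and it cannot be transitive.

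Thus the braid fixes the tuple. In case (1), it rotates three points by a third of a turn. In suitable generators it sends $(\tau_1,\tau_2,\tau_3)$ to a triple beginning with $(\tau_2,\tau_3)$. So $\tau_1=\tau_2=\tau_3$, and $\sigma$ is a transposition, which was excluded. In case (2), the braid near $\nu$ is the $2\ell(\nu)$th power of a half twist. The orbit of a pair of distinct transpositions under the half twist has length $2$ if they are disjoint and $3$ if they are not. So $\ell(\nu) \geq 1$ or $\ell(\nu) \geq 3/2$ respectively, and $c_0(\nu)\ell(\nu) \geq 1$. This contradicts \eqref{eqn:contrary} and proves Proposition~\ref{prop:local}. \qed

\section{Jumping divisors}\label{sec:jump}

In this section, we obtain effective boundary classes from representations of $G$. Effectivity is unaffected by deleting a closed subset of codimension $2$ from $Y$. Here and in Section~\ref{sec:five}, we do so freely. In particular, $Y$ is smooth and the fibers of $P$ have at most one node.

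\subsection{Heights}
Contracting the tails gives a $\P^1$-bundle $p \colon P_0 \to Y$ with branch divisor $\beta = \sum p_i$. Let $\theta = -c_1(\omega_p)/2$, so that $p_*\theta^2 = 0$. Every divisor class $\xi$ on $P_0$ can be written as
\[
\xi = (\deg \xi)\, \theta + p^* \hgt(\xi),
\]
where $\deg \xi$ is the degree on a fiber. Set $\eta = \hgt(\beta)$. Summing the relation $p_*(p_i \cdot p_k) = \hgt(p_i) + \hgt(p_k)$ over all pairs gives
\begin{equation}\label{eqn:eta}
\eta = \partial\Big[\frac{j(j-1)}{2(b-1)}\Big].
\end{equation}

\begin{lemma}\label{lem:git}
Let $D$ be an effective $\Q$-divisor on $P_0$. Suppose that no point of the geometric generic fiber has multiplicity greater than $\frac12 \deg D$ in $D$. Then $\hgt(D) \geq 0$.
\end{lemma}

\begin{proof}
Clear denominators. The equation of $D$ on the generic fiber is a semistable binary form. An $\SL_2$-invariant that does not vanish on it gives a nonzero section of a positive multiple of $\hgt(D)$.
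\end{proof}

The divisors to which we apply the lemma will not depend on the ordering of the branch points. They therefore have the same multiplicity at all $b$ branch points, and only the other points need checking.

\subsection{The bundles and their exponents}
Let $\rho \colon \widetilde C \to P_0$ be the natural map. Let $V$ be a representation of $G$ of dimension $r$, on which a transposition has eigenspaces of dimensions $r^+$ and $r^-$. Following \cite{CVZ}, we consider
\[
\cE_V = (\rho_* \O_{\widetilde C} \otimes V)^G.
\]
This sheaf is reflexive, so we may assume that it is locally free. A set of $r$ local sections is a frame exactly when its determinant in $\wedge^r V \otimes \O_{\widetilde C}$ has divisor $\frac{r^-}{2}\rho^*\beta$. In particular, $c_1(\cE_V) = -\frac{r^-}{2}\beta$. For the standard representation, $\cE_V$ is the dual of the Tschirnhausen bundle.

Consider a boundary divisor of $Y$, with node $\nu$. Let $T$ be the Cartier divisor on $P$ that is supported on the tail and is cut out there, away from $\nu$, by the smoothing parameter. On a transverse slice, $T^2 = -\ell(\nu)$. We measure orders of vanishing along the tail in units of $T$. Let $f_1, \dots, f_r$ be a frame of $\cE_V$ in an analytic neighborhood of the image of the tail. Its \emph{exponents} $a_1, \dots, a_r$ are defined by requiring that $f_1 \wedge \dots \wedge f_k \in \wedge^k V \otimes \O_{\widetilde C}$ vanish to order $a_1 + \dots + a_k$ over the tail.

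Near the tail, $\widetilde C$ is induced from an $H$-cover. So $\cE_V$ splits according to the decomposition of $V|_H$. For $j \leq 3$, we choose frames as follows.

\begin{lemma}\label{lem:exponents}
Let $j \leq 3$, and let $S_m$ be a factor of $H$ that contains $j'$ of the $j$ transpositions. The standard representation of $S_m$ has a frame with exponents
\[
\frac{kj'}{m(m-1)}, \qquad k = 1, \dots, m-1.
\]
The two-dimensional irreducible representation of $S_4$ has a frame with exponents $\frac12, 1$. The trivial representation has exponent $0$, and exponents add in external tensor products.
\end{lemma}

\begin{proof}
The factor $S_m$ gives a normal cover of degree $m$ of a neighborhood in $P_0$. Its discriminant has order $j' \leq 3$ on the special fiber. Its algebra is generated by one element $x$. For $m=2$ this is clear. For $m=3$, the binary cubic form of the algebra would otherwise vanish at the point, and the discriminant would have order at least $4$. For $m=4$, the monodromy $\sigma$ is a $4$-cycle, so the special fiber is smooth.

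Take $x$ of trace zero, with conjugates $x_1, \dots, x_m$. The product of the differences $x_i - x_k$, for $i<k$, vanishes to order $j'/2$ over the tail. By symmetry, each difference has order $j'/(m(m-1))$. The trace-free parts of $x, \dots, x^{m-1}$ form a frame. Their orders are at least the stated exponents. These add up to $j'/2$, the order of the determinant, so all the partial wedge products have the stated orders. For $S_4$, use the trace-free parts of $y$ and $y^2$, where $y = x_1x_2+x_3x_4$. For tensor products, use the products of the frames. In both cases, the determinant shows that we have a frame and that the orders are exact.
\end{proof}

The lemma covers every $V|_H$ that we will meet. With these frames, set
\[
Q_V = \sum_{k<l}(a_k - a_l)^2 \quad \text{if } j \leq 3, \qquad Q_V = 0 \quad \text{if } j \geq 4.
\]

\subsection{Bounds on the Bogomolov expression}
For a sheaf $\cE$ of rank $r$, write $\Bog(\cE) = c_1(\cE)^2 - 2r\ch_2(\cE)$.

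\begin{proposition}\label{prop:upper}
We have $\frac{r^+r^-}{4}\psi - \partial[Q_V] \geq p_*\Bog(\cE_V)$.
\end{proposition}

\begin{proof}
Let $R = \bigsqcup_\tau R_\tau \subset \widetilde C$ be the ramification divisor, where $R_\tau$ is the part fixed by the transposition $\tau$. Let $\cF \subset V \otimes \O_{\widetilde C}$ be the bundle of sections whose values along each $R_\tau$ lie in $V^\tau$. The quotient is locally a constant bundle of rank $r^-$ on $R$, so $\Bog(\cF) = -r^+r^-R^2$. The divisor $2R$ is the pullback of $\sum p_i$ from $P$. Hence $\Bog(\cF)$ pushes forward to $|G|\frac{r^+r^-}{4}\psi$ on $Y$.

The inclusion $\rho^*\cE_V \subset \cF$ is an equality away from the tails. So the difference $\Bog(\cF) - \Bog(\rho^*\cE_V)$ pushes forward to a combination of boundary divisors. We compute a coefficient on a transverse slice, after resolving the surface $\widetilde C$.

Near the tail, filter $\cF$ by the saturations of $\langle f_1, \dots, f_k \rangle$, using any frame if $j \geq 4$. The graded pieces are $I_k \otimes \O(Z_k)$. Here $I_k$ is an ideal of finite colength, and $Z_k$ is the sum of the pullback of $a_kT$ and a divisor contracted in $P$. Since $\rho^*\cE_V$ is trivial here, the coefficient is
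\[
-\sum_{k<l}(Z_k - Z_l)^2 + 2r\sum_k \operatorname{colength} I_k.
\]
The contracted divisors are orthogonal to the pullback of $T$, and the intersection form is negative definite on them. So the coefficient is at least $|G|\,\ell(\nu)\sum_{k<l}(a_k-a_l)^2$.
\end{proof}

Suppose that $\cE_V$ is balanced on the generic fiber. If it is uniform there, set $\cG = 0$. Otherwise, let $\cG \subset \cE_V$ be the saturated subsheaf generically spanned by the summands of higher degree. Let $k$ be its rank, and set
\[
\xi = c_1(\cG) - \frac kr c_1(\cE_V), \qquad u_V = \hgt(\xi).
\]
Note that $\deg \xi = k(r-k)/r$.

\begin{proposition}\label{prop:lower}
We have $p_*\Bog(\cE_V) \geq -2r\,u_V$.
\end{proposition}

\begin{proof}
Let $\cE$ be a generically uniform bundle. By Grothendieck--Riemann--Roch, $p_*\Bog(\cE)$ is the class of the torsion sheaf $R^1p_*(\End \cE \otimes \O(-1))$; see \cite[Proposition~4.1]{DP}. So it is effective. The same holds for a torsion-free $\cE$, since $\Bog(\cE) - \Bog(\cE^{\vee\vee})$ is an effective cycle. This settles the case $k=0$. For $k>0$, apply it to $\cG$ and $\cE_V/\cG$ in the identity
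\[
\frac{\Bog(\cE_V)}{r} = \frac{\Bog(\cG)}{k} + \frac{\Bog(\cE_V/\cG)}{r-k} - \frac{r}{k(r-k)}\,\xi^2,
\]
and use $p_*\xi^2 = 2(\deg\xi)\, u_V$.
\end{proof}

\section{Covers of degree five}\label{sec:five}

This section proves Theorem~\ref{thm:main}. Throughout, $d=5$, $g \geq 11$, and $b = 2g+8$. Set $h = \eta/40$.

\subsection{The structure theorem}
We use the following known facts.
\begin{enumerate}
\item A Gorenstein cover $\alpha$ of degree $5$ has a Tschirnhausen bundle $E$ of rank $4$ and a bundle of quadrics $F = \ker(\Sym^2E \to \alpha_*\omega_\alpha^2)$ of rank $5$, with $\det F \cong (\det E)^2$. The cover is cut out in $\P E$ by the Pfaffians of a section $A$ of $\cV = E \otimes \wedge^2F \otimes \det E^{-1}$ \cite{CE,Cas}.
\item The group $\GL_4 \times \GL_5$ has finitely many orbits on $\CC^4 \otimes \wedge^2\CC^5$. The dense orbit is the complement of an irreducible hypersurface $\Disc = 0$ \cite{SK,Vin}. Every tensor determines a quintic algebra by equivariant polynomial formulas, and the discriminant of this algebra is $\Disc$ \cite{Bha4}.
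\item For a general cover of $\P^1$ of any degree $d$, the bundle $E$ is balanced \cite{Bal}. The bundle of quadrics is balanced if $g \geq (d-1)(d-3)$ \cite{BP}.
\end{enumerate}

On $\P^1$, we have $\deg E = b/2$ and $\deg F = b$. If both are balanced, then every summand of $\cV$ has degree at least $\frac b{40} - \frac34 - \frac65$. So $\cV$ is globally generated for $g \geq 16$. By inspection, it is also globally generated for $11 \leq g \leq 14$. For $g=15$, it has a single negative summand, which is $\O(-1)$.

Let $V_4$ be the standard representation of $S_5$, and write $\Sym^2V_4 = \CC \oplus V_4 \oplus V_5$. We have $r^- = 1$ for $V_4$ and $r^- = 2$ for $V_5$. Away from the images of the tails, $E^\vee = \cE_{V_4}$ and $F^\vee = \cE_{V_5}$; compare \cite{CVZ}. To see the second equality, note that $\Sym^2 \cE_{V_4} \to \cE_{V_5}$ factors through a map $F^\vee \to \cE_{V_5}$. This map is an isomorphism off $\beta$, and both sides have degree $-b$. We use these equalities to extend $E$ and $F$ to $P_0$. The section $A$ extends by Hartogs' theorem.

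Let $\cG_E \subset E^\vee$ and $\cG_F \subset F^\vee$ be the subsheaves defined before Proposition~\ref{prop:lower}. Their ranks satisfy $k_E \equiv -b/2 \pmod 4$ and $k_F \equiv -b \pmod 5$. Writing $u = u_{V_4}$ and $v = u_{V_5}$, we have
\begin{equation}\label{eqn:heights}
\hgt c_1(E) = 20h, \qquad \hgt c_1(\cG_E) = u - 5k_Eh, \qquad \hgt c_1(\cG_F) = v - 8k_Fh.
\end{equation}
Set $q = \frac18Q_{V_4} + \frac15Q_{V_5}$. Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\begin{equation}\label{eqn:effective}
\tfrac{63}{160}\psi - \partial[q] + u + 2v \geq 0.
\end{equation}

\subsection{The destabilizing subsheaves}
We now bound $u+2v$, assuming $g \geq 16$.

On the Galois closure of a general cover, away from the ramification points, $\cG_E$ and $\cG_F$ define a map to $\Gr(k_E,V_4) \times \Gr(k_F,V_5)$. The preimage of any given reduced divisor under this map is a reduced divisor. Indeed, the evaluation map of $\cV$ is smooth, and $\GL_4 \times \GL_5$ is transitive on nondegenerate tensors. So the map to the Grassmannians is smooth when $A$ is allowed to vary, and generic smoothness applies. We refer to this property as \emph{transversality}.

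\begin{lemma}\label{lem:schubert}
We have $u \leq 4h$ and $v \leq 6h$. If $k_F \neq 3$, then $v \leq 4h$.
\end{lemma}

\begin{proof}
Let $\cG \subset \cE_V$ be one of the two subsheaves. We may assume that its rank $k$ is positive. Fix a $k$-dimensional subspace $U \subset V^*$. Let $n_\tau$ be the dimension of the intersection of $U$ with the $(-1)$-eigenspace of $\tau$, and let $N \leq \sum_\tau n_\tau$.

The determinant of $\rho^*\cG \to U^* \otimes \O$ is nonzero by transversality. It vanishes to order at least $n_\tau$ along $R_\tau$. Its norm therefore gives an effective divisor $D$ on $P_0$ of class $-120c_1(\cG) - 6N\beta$. We have $\hgt(D) = 120(ch - u_V)$, where $c = 5k-2N$ for $V_4$ and $c = 8k-2N$ for $V_5$.

By transversality, the multiplicity of $D$ at a point of the generic fiber outside $\beta$ is at most the order of the stabilizer of $U$. This is at most $24$, because $V$ is irreducible under $A_5$. If $c \geq 3$, then $\deg D \geq 120(3-\frac65) > 48$. So Lemma~\ref{lem:git} gives $u_V \leq ch$.

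For $V_4$, let $U$ be spanned by the differences of $k+1$ of the coordinates. Then $N = \binom{k+1}{2}$ works, and $c = k(4-k) \in \{3,4\}$.

For $V_5$, realize $V_5^*$ as the span of the polynomials $(x_1-x_2)(x_3-x_4)$ and their images under $S_5$. We take the following subspaces.
\begin{itemize}
\item For $k=1$, the span of one such polynomial, with $N=2$.
\item For $k=2$, the span of those not involving $x_5$, with $N=6$.
\item For $k=3$, the span of the previous subspace and $(x_1-x_5)(x_2-x_3)$. This raises $n_\tau$ for $\tau = (15), (45), (23)$, so $N=9$.
\item For $k=4$, the annihilator of the vector of $V_5$ fixed by $S_3 \times S_2$, with $N = 4 \cdot 2 + 6 = 14$.
\end{itemize}
These give $c = 4, 4, 6, 4$.
\end{proof}

\begin{proposition}\label{prop:uv}
We have $u + 2v \leq C_gh$, where $C_{16} = 0$, $C_{17} = 3$, and
\[
C_g < \min\{3(g-16), 18\} \quad \text{for } g \geq 18.
\]
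\end{proposition}

\begin{proof}
For $g=16$, we have $k_E=k_F=0$. For $g = 20$, we have $(k_E,k_F) = (0,2)$, and for $g=21$, we have $k_F=0$. So Lemma~\ref{lem:schubert} allows $C_{20} = 8$, $C_{21} = 4$, and $C_g = 16$ for $g \geq 22$.

In the three remaining genera, we view $A$ as a map $E^\vee \otimes \wedge^2F^\vee \to \det E^{-1}$ and take determinants of its blocks. These are nonzero because $\cV$ is globally generated on the general fiber. Their heights are computed from \eqref{eqn:heights}.

\emph{Genus $17$.} Here $k_E=k_F=3$. The restriction of $A$ to $\cG_E \otimes \wedge^2\cG_F$ is a $3\times3$ matrix. Its determinant has degree $0$ on the fibers and height $3h-u-2v$. So $u+2v \leq 3h$.

\emph{Genus $19$.} Here $k_E=1$ and $k_F=4$. The Pfaffian of the restriction to $\cG_E \otimes \wedge^2\cG_F$ has degree $0$ and height $2h-2u-v$. Together with $v \leq 4h$, this gives $u+2v \leq 7h$.

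\emph{Genus $18$.} Here $k_E=2$ and $k_F=1$. The restriction of $A$ to $E^\vee \otimes \cG_F \otimes (F^\vee/\cG_F)$ is a $4\times4$ matrix. Its determinant has degree $2$ and height $4h-3v$. Its roots on the general fiber are distinct by Bertini's theorem. So $3v \leq 4h$.

For a second inequality, take $x,y \in \cG_E$ and $f \in \cG_F$, and consider
\[
\iota_fA(x) \wedge A(y) \wedge A(y) \in \det F \otimes \det E^{-3} = \det E^{-1}.
\]
This is nonzero for general $A(x)$ and $A(y)$. It vanishes for $x=y$, since $A(y)^3=0$. It is therefore the product of $x \wedge y$ and a nonzero linear form in $y$. As $\cG_E$ has rank $2$, this linear form amounts to a nonzero map
\[
\mathcal L = (\det\cG_E)^2 \otimes \cG_F \otimes \det E \longrightarrow \cG_E \subset E^\vee.
\]
Let $x_1, \dots, x_5$ be its coordinates on the Galois closure. By symmetry, no difference $x_i-x_k$ vanishes identically. The product of the ten differences, divided by the square root of the discriminant, cuts out an effective divisor $D$ of class $-10c_1(\mathcal L) - c_1(E)$. This has degree $38$ and height $60h-20u-10v$.

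Each difference is pulled back from a divisor of bidegree $(2,1)$ on the product $\Gr(2,V_4)\times\Gr(1,V_5)$. The components of such a divisor have multiplicity at most $2$. By transversality, $D$ has multiplicity at most $20$ on the generic fiber outside $\beta$. Lemma~\ref{lem:git} thus applies to $D + \beta/20$, whose degree exceeds $40$. It gives $20u+10v \leq 62h$. Combining the two inequalities, we get $u+2v \leq \frac{51}{10}h$.
\end{proof}

\subsection{The lower bound}
Let $g \geq 16$ and $C = \min\{3(g-16),18\}$. By \eqref{eqn:eta}, \eqref{eqn:effective}, and Proposition~\ref{prop:uv}, we have
\begin{equation}\label{eqn:final}
\Lambda \geq (C-C_g)h + \partial[c-c_0],
\end{equation}
where
\[
c = \frac{117}{160}\cdot\frac{j(b-j)}{b-1} - \frac{C}{80}\cdot\frac{j(j-1)}{b-1} - 1 - w + q.
\]
We claim that $c \geq c_0$. Replacing $C$ by its upper bound $3(g-16) = \frac32(b-40)$ eliminates $b$, and gives
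\[
c \geq c' = \frac{3j(40-j)}{160} - 1 - w + q.
\]
For $j \leq 3$, the group $H$ is contained in $S_3 \times S_2$ or equal to $S_4$. The restriction of $V_5$ to $S_3 \times S_2$ is the sum of the trivial representation, the standard representation of $S_3$, and the twist of the latter by the sign of $S_2$. Its restriction to $S_4$ is the sum of the standard and the two-dimensional representations. Lemma~\ref{lem:exponents} then yields the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c|c}
j & H & \text{exponents of } V_4 & \text{exponents of } V_5 & w & q & c' & c_0\\ \hline
2 & S_2 & 0,0,0,1 & 0,0,0,1,1 & 0 & \frac{63}{40} & 2 & 2\\
2 & S_2 \times S_2 & 0,0,\frac12,\frac12 & 0,0,\frac12,\frac12,1 & \frac14 & \frac{33}{40} & 1 & 1\\
2 & S_3 & 0,0,\frac13,\frac23 & 0,\frac13,\frac13,\frac23,\frac23 & \frac29 & \frac{167}{360} & \frac23 & \frac23\\
3 & S_2 & 0,0,0,\frac32 & 0,0,0,\frac32,\frac32 & \frac18 & \frac{567}{160} & \frac92 & 2\\
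3 & S_2 \times S_2 & 0,0,\frac12,1 & 0,0,\frac12,1,\frac32 & \frac18 & \frac{327}{160} & 3 & 2\\
3 & S_3 & 0,0,\frac12,1 & 0,\frac12,\frac12,1,1 & \frac18 & \frac{167}{160} & 2 & 2\\
3 & S_3 \times S_2 & 0,\frac13,\frac12,\frac23 & 0,\frac13,\frac23,\frac56,\frac76 & \frac{25}{72} & \frac{1343}{1440} & \frac53 & 1\\
3 & S_4 & 0,\frac14,\frac12,\frac34 & \frac14,\frac12,\frac12,\frac34,1 & \frac5{16} & \frac{77}{160} & \frac54 & 1
\end{array}
\]
For $j \geq 4$, we have $w \leq 2/5$ and $c_0 = 1$. If $j \leq 36$, then $c' \geq \frac{27}{10} - \frac75 > 1$. If $j > 36$, then $C \leq 18$ and $j \leq b/2$ give $c \geq \frac{81}{320}j - \frac75 > 1$. This proves the claim.

By \eqref{eqn:final}, the class $\Lambda$ is effective for $g=16,17$ and big for $g \geq 18$. Proposition~\ref{prop:criterion} gives $\kappa(J^n_{5,g}) \geq 0$ in the first case and $\kappa(J^n_{5,g}) = 2g+5$ in the second.

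\subsection{The upper bound}
It remains to bound the plurigenera for $11 \leq g \leq 17$. Fix balanced bundles $E = \bigoplus\O(a_i)$ and $F = \bigoplus\O(b_k)$ on $\P^1$, and set $W = H^0(\cV)$. Let $\Gamma_0$ be the group of automorphisms of $(E,F)$ that preserve the isomorphism $\det F \cong (\det E)^2$, and let $\Gamma = \Gamma_0 \rtimes \SL_2$. Then $\dim W = b+40$ and $\dim\Gamma = 43$. There is a dominant $\Gamma$-invariant rational map $W \dashrightarrow H_{5,g}$.

\begin{lemma}\label{lem:codim}
Outside a closed subset of codimension $2$, every $A \in W$ has $\Disc(A) \not\equiv 0$ and a finite stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose $\Disc(A) \equiv 0$ along a prime divisor with equation $I$. Then $I$ divides the polynomial $A \mapsto \Disc(A(z))$ for every $z \in \P^1$. For $g \neq 15$, these polynomials are irreducible and not all proportional, so this is impossible. For $g=15$, the polynomial $I$ is invariant under translation by every section that vanishes somewhere. So it depends only on the degree zero summands of $\cV$. These form the representation $\CC^3 \oplus (\CC^2 \otimes \CC^3)$ of $\GL_3 \times \GL_2 \times \GL_3$, which has no invariant divisor. This is again impossible.

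Now suppose that a general point $A$ of a prime divisor $Z$ is killed by some nonzero $\xi \in \Lie\Gamma$. Write $\Lie\Gamma_0 = H^0(\mathfrak g)$, where $\mathfrak g \subset \End E \oplus \End F$ is a bundle of rank $40$ and degree $0$. Since $\Disc(A) \not\equiv 0$, the action on $A$ gives an injection $\mathfrak g \to \cV$. Hence $\xi$ induces a nonzero vector field on $\P^1$. The cokernel $\mathcal T$ has length $b$, and $H^0(\mathcal T) = W/(\Lie\Gamma_0 \cdot A)$.

The dimension of the fiber of $\mathcal T$ at $z$ is the codimension of the orbit of $A(z)$. This is at most $3$. Indeed, there are finitely many orbits and evaluation at $z$ has corank at most $1$. So the sections that meet a smaller orbit have codimension at least $2$ in $W$.

Let $\xi$ vary with $A \in Z$, and differentiate $\xi A = 0$. We get $\xi \cdot T_AZ \subset \Lie\Gamma \cdot A$. So $\xi$ acts on $H^0(\mathcal T)$ with rank at most $3$. Choose a coordinate $z$ that is finite on the support of $\mathcal T$. The commutator $[\xi,z]$ has rank at most $6$. It is multiplication by a nonzero polynomial of degree at most $2$, so its kernel has dimension at most $6$. This gives $b \leq 12$, a contradiction.
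\end{proof}

Let $W^\circ \subset W$ be the open set where both conditions hold. It carries a flat family of reduced connected curves with $\alpha_*\O_C = \O \oplus E^\vee$. The relative Picard space of degree $n$ is smooth and surjective over $W^\circ$. Its quotient by $\Gamma$ is a smooth Deligne--Mumford stack with a dominant, generically finite rational map to $J^n_{5,g}$. The canonical bundle of this stack is given by the character
\[
\chi = \det H^1(E^\vee)^{-1} \otimes (\det W)^{-1} \otimes \det\Lie\Gamma.
\]
Functions are constant on the general Picard fiber. So, by Lemma~\ref{lem:codim}, the $m$-canonical forms on a smooth projective model of $J^n_{5,g}$ inject into the polynomials $I$ on $W$ with $I(\gamma A) = \chi(\gamma)^mI(A)$.

Consider a one-parameter subgroup that acts on $\O(a_i)$ with weight $5t+u_i$ and on $\O(b_k)$ with weight $8t+v_k$, where $\sum u_i = \sum v_k = 0$. It acts on the entries of $A$ with weights $t+u_i+v_k+v_l$. Set $\bar u = \sum a_iu_i$ and $\bar v = \sum b_kv_k$. The three factors of $\chi$ have weights
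\[
5gt+\bar u, \qquad -(b+40)t - 10\bar u - 12\bar v, \qquad 8\bar u + 10\bar v.
\]
So $\chi$ has weight $3(g-16)t - \bar u - 2\bar v$. In particular, $I$ is homogeneous of degree $3m(g-16)$. It is zero for $g \leq 15$ and constant for $g=16$.

For $g=17$, we have $E = \O(5)^3 \oplus \O(6)$ and $F = \O(8)^3 \oplus \O(9)^2$. Take $t=0$, $(u_i) = (-1,-1,-1,3)$, and $(v_k) = (-2,-2,-2,3,3)$. Then $I$ has degree $3m$ and weight $-15m$. Every entry of $A$ has weight at least $-5$, with equality only on the constant $3\times3$ block. So $I$ depends only on this block. Being invariant under $\SL_3\times\SL_3$, it is a multiple of the $m$th power of the determinant.

Thus all plurigenera vanish for $11 \leq g \leq 15$, and they are at most $1$ for $g=16,17$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Covers of other degrees}\label{sec:other}

In this section, we prove Theorem~\ref{thm:all} and Corollary~\ref{cor:severi}. For $d \geq 6$, the Hodge index theorem takes the place of the bundle of quadrics.

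\subsection{Classes from the Hodge index theorem}
Suppose we are given unit vectors $v_\tau$ in a real orthogonal representation of $G$, indexed equivariantly by the transpositions, with $\sum v_\tau = 0$. For distinct $\tau, \tau'$, write $\langle v_\tau, v_{\tau'} \rangle = x$ if they overlap and $\langle v_\tau,v_{\tau'}\rangle = y$ if they are disjoint. The two nontrivial constituents of the permutation representation on transpositions give
\[
(x,y) = \Big(\frac{-1}{d-2}, \frac{2}{(d-2)(d-3)}\Big) \quad\text{and}\quad (x,y) = \Big(\frac{d-4}{2(d-2)}, \frac{-2}{d-2}\Big).
\]
Their direct sum gives every convex combination of these two points.

For a node with $j \leq 3$ and transpositions $\tau_1, \dots, \tau_j$ on the tail, let $v_\nu$ be the $H$-invariant part of $\sum v_{\tau_i}$, and set $Q' = |v_\nu|^2$. For $j \geq 4$, set $Q' = 0$.

\begin{lemma}\label{lem:index}
The class $\psi - \partial[Q']$ is pseudo-effective on $Y$.
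\end{lemma}

\begin{proof}
By \cite{BDPP}, it suffices to check its degree on a complete curve not contained in the boundary. Over such a curve, consider the vector-valued divisor $D = \sum v_\tau R_\tau$ on $\widetilde C$. It has degree zero on the fibers, and $D^2 = -\frac{|G|}4\deg\psi$.

For each node with $j \leq 3$, define the Cartier divisor $T_\nu$ on the whole tail as in Section~\ref{sec:jump}. Its pullback to $\widetilde C$ has $|G|/|H|$ connected components $T'$. Each satisfies $T'^2 = -|H|\ell(\nu)$ and $D \cdot T' = \frac{|H|}{2}\ell(\nu)v'$, where $v'$ is a translate of $v_\nu$. The divisors $T'$, taken over all these nodes, are mutually orthogonal. Hence
\[
\Big(D + \frac12\sum v'T'\Big)^2 = -\frac{|G|}{4}\deg(\psi - \partial[Q']).
\]
The left side is at most zero by the Hodge index theorem.
\end{proof}

The values of $Q'$ are as follows. If $H = S_2$, then $Q' = j^2$. If $H = S_3$, then $Q' = j^2(1+2x)/3$. If $H = S_2\times S_2$, then $Q' = 2+2y$ for $j=2$ and $Q' = 5+4y$ for $j=3$. For $H = S_4$, $S_3\times S_2$, and $S_2^3$, the values are $\frac32(1+4x+y)$, $\frac43(1+2x)+1+4y$, and $3+6y$.

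\subsection{Degree at least six}
We first choose a pseudo-effective class of the form
\[
\Pi = \psi - \partial[q] + 8\gamma\eta.
\]
For $d \geq 7$, take $\gamma = 0$ and $q = Q'$, with $(x,y) = (\frac{-1}{2(d-2)},0)$.

For $d=6$, we also use the standard representation $V$, whose bundle is generically balanced by \cite{Bal}. Let $k \leq 4$ be the rank of $\cG \subset \cE_V$. The norm of a nonzero Pl\"ucker coordinate of $\rho^*\cG \subset V \otimes \O$ represents $-c_1(\cG)$ by an effective $\Q$-divisor of degree at most $kb/10$. After adding $k\beta/10$ to it, we can apply Lemma~\ref{lem:git}, and we get $u_V \leq \frac45\eta$. Propositions~\ref{prop:upper} and~\ref{prop:lower} now give $\psi - \partial[Q_V] + 8\eta \geq 0$. We take $q = \gamma Q_V + (1-\gamma)Q'$, with $\gamma = \frac25$ and $(x,y) = (-\frac14,\frac16)$.

From Lemma~\ref{lem:exponents} and the list above, we get the following values of $q$.
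\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
(j,H) & (2,S_2) & (2,S_2\times S_2) & (2,S_3) & (3,S_3) & (3,S_4)\\ \hline
d=6 & 4 & 2 & \frac{10}{9} & \frac52 & 1\\
d\geq7 & 4 & 2 & \geq\frac{16}{15} & \geq\frac{12}{5} & \geq\frac{9}{10}
\end{array}
\]
For the other types with $j=3$, we have $q \geq 3$ if $\sigma$ is a transposition and $q \geq 3/5$ if it is not.

For $s, \epsilon > 0$, we can write $\Lambda = s\Pi + \epsilon\psi + \partial[c-c_0]$, where
\[
c = \Big(\frac98-s-\epsilon\Big)\frac{j(b-j)}{b-1} - 4s\gamma\,\frac{j(j-1)}{b-1} - 1 - w + sq.
\]
We must arrange that $c \geq c_0$. For fixed $j$, the limit of $c$ as $b\to\infty$ and $\epsilon\to0$ is
\[
c_\infty = \big(\tfrac98-s\big)j - 1 - w + sq.
\]
Start with $s=3/8$, and note that $w \leq j/8$. Then $c_\infty > c_0$ for $j \geq 4$. For $j=3$, this strict inequality requires $q>7/3$ if $\sigma$ is a transposition, and it follows from $q>1/3$ otherwise. For the type $(2,S_3)$, it requires $q>28/27$. All these conditions hold.

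The two remaining types have $c_\infty = \frac54+2s$ and $c_\infty = 1+s(q-2)$, which both equal $c_0$. To make these inequalities strict, increase $s$ slightly. Also increase $y$ slightly if $d\geq7$, and decrease $\gamma$ slightly if $d=6$. Then fix a small $\epsilon$.

Since $j-1 \leq b-j$, we have $c \geq \frac{j}{20} - 1 - \frac{d}{12}$ for every $b$. So only the types with $j$ bounded in terms of $d$ need attention, and these satisfy $c > c_0$ for large $b$. Thus $\Lambda$ is big for large $g$. Together with Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main}, this proves the second assertion of Theorem~\ref{thm:all}.

\subsection{Degrees three and four}
A general quartic cover is cut out in $\P E$ by two sections of the bundles $\Sym^2E(-b_i)$ \cite{CE}. Here $E$ and $F = \O(b_1)\oplus\O(b_2)$ are balanced of degree $g+3$. Each of the two spaces of sections has dimension at least $g+6$. The sections that vanish on the curve form $H^0(F(-b_i))$, of dimension at most $3$. So $g+1$ general points of the curve impose independent conditions on both spaces.

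It follows that the space of covers with $g+1$ marked points $x_0, \dots, x_g$ is dominated by a vector bundle over an open subset of $(\P E)^{g+1}$. The same argument works for cubic covers, using $h^0(\Sym^3E\otimes\det E^{-1}) \geq 2g+8$. The line bundle $\O(x_1+\dots+x_g+(n-g)x_0)$ gives a dominant map to $J^n_{d,g}$. This proves the first assertion of Theorem~\ref{thm:all}. \qed

\subsection{Severi varieties}
Let $m>g$. A general line bundle $L$ of degree $m$ on $C$ is base point free. Two general sections of $L$, together with $\alpha$, give a map $C \to \P^1\times\P^1$. This map is birational onto its image, because a simply branched cover does not factor and $L$ is not pulled back from $\P^1$. The images form a family of dimension $2d+2m+g-1$.

By \cite{Tyo}, the general member of a family of integral genus $g$ curves of this dimension is nodal, and $S_{d,m,g}$ is irreducible of this dimension. So our family is dense in $S_{d,m,g}$, and $S_{d,m,g}$ dominates $J^m_{d,g}$. It cannot be rationally connected when $\kappa(J^m_{d,g}) \geq 0$. For $d=3,4$, it is dominated by the bundle of pairs of sections of $L$ over the rational parameter space constructed above. This proves Corollary~\ref{cor:severi}. \qed

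\end{document}
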